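\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\com}{com}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title[Rational Dehn exponents of SPFs]{Dehn functions of subgroups of products of free groups: all rational exponents}
\author{Claude}
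\date{Autonomous unpublished manuscript}
\keywords{Dehn function, isoperimetric spectrum, direct product of free groups, residually free groups}
\subjclass{20F65 (20F05, 20F69)}

\begin{document}

\begin{abstract}
We prove that, for every rational number $\alpha\ge2$, some finitely presented subgroup of a direct product of free groups has Dehn function $N^\alpha$. In particular, the isoperimetric spectrum of these groups, and hence that of residually free groups, is dense in $[2,\infty)$. We also show that, for every $q\ge 2$, the exponent $2+2/q$ is realised by the kernel of a homomorphism from a direct product of free groups onto a free abelian group.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a finitely presented group records how many relations are needed to fill a loop of a given length. A basic problem about any class of groups is to find out which Dehn functions occur in it. We study this problem for subgroups of direct products of free groups, abbreviated to SPFs. The first exact value above $N^2$ in this class was found by Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{PartII}, who showed that the Bridson--Dison group has Dehn function $N^4$. We obtain all rational exponents.

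\begin{maintheorem}\label{main:rational}
For every rational number $\alpha\ge2$ there is a finitely presented subgroup $K$ of a direct product of finitely many copies of $F_2$ such that $\delta_K(N)\asymp N^\alpha$.
\end{maintheorem}

A subquadratic Dehn function is linear, so the set of exponents realised by SPFs has closure $\{1\}\cup[2,\infty)$. The same follows for residually free groups. Non-integer exponents already appear among the direct generalisations of the Stallings--Bieri groups.

\begin{maintheorem}\label{main:kernels}
For every integer $q\ge2$ there is a homomorphism from a direct product of finitely many copies of $F_2$ onto a free abelian group whose kernel is finitely presented and has Dehn function $N^{2+2/q}$.
\end{maintheorem}

Both results come from one explicit family of groups $K_{p,q}$, indexed by integers $p>q\ge2$; see Table~\ref{tbl}. The rest of the introduction discusses earlier work and the origin of the exponents.

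\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
 & $q=2$ & $q=3$ & $q=4$ & $q=5$\\ \hline
$p=q+1$ & $N^3$ & $N^{8/3}$ & $N^{5/2}$ & $N^{12/5}$\\
$p=q+2$ & $N^4$ & $N^{10/3}$ & $N^{3}$ & $N^{14/5}$\\
$p=q+3$ & $N^5$ & $N^{4}$ & $N^{7/2}$ & $N^{16/5}$
\end{tabular}
\medskip
\caption{The Dehn function $N^{2p/q}$ of $K_{p,q}$. The groups in the first row are the kernels of Theorem~\ref{main:kernels}.}
\label{tbl}
\end{table}

\subsection{The isoperimetric spectrum of SPFs}

Dehn functions with non-integer exponents were constructed by Bridson \cite{Bri} and by Sapir, Birget and Rips \cite{SBR}. The exponents of finitely presented groups are dense in $[2,\infty)$ by Brady and Bridson \cite{BB}, and they include all rationals in this range by Brady, Bridson, Forester and Shankar \cite{BBFS}. Brady and Forester \cite{BF} proved density for subgroups of CAT(0) groups. For Bestvina--Brady groups, on the other hand, only the exponents $1,2,3,4$ occur \cite{CGM}.

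Finitely presented SPFs are tightly constrained: by Bridson, Howie, Miller and Short \cite{BHMS} they are, up to finite index, iterated fibre products of free groups over nilpotent groups. The Stallings--Bieri groups have quadratic Dehn function \cite{DERY,CF}, and so do many other kernels of maps onto free abelian groups \cite{KL,PartII}. Dison \cite{Dis} gave a cubic lower bound for the Bridson--Dison group. Llosa Isenrich and Tessera \cite{LT} gave lower bounds of arbitrarily large degree for other SPFs, and uniform upper bounds for several classes were proved in \cite{PartI}. To our knowledge, the only exact values in the literature are $N$, $N^2$ and $N^4$.

\subsection{An SPF with almost quadratic Dehn function}

The factors of our products are indexed by a four-dimensional grid, and our subgroups are cut out by polynomial conditions along its lines. The construction is a relative of the examples in \cite[Section 4]{BHMS}.

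Most of the work goes into an auxiliary group $H$, for which we prove $\delta_H(N)\preccurlyeq N^{2+\eps}$ for all $\eps>0$. We first show that, up to rescaling, all relations of $H$ follow from relations in abelian subgroups. Rescaled relators therefore have quadratic area. In a Carnot group this would suffice, by Young's method of approximations \cite{You}. A word in a free group, however, need not be close to a rescaled word. We record the discrepancies as new free letters, and estimate only the number of relations that involve these letters.

\subsection{SPFs with rational exponents}

Up to the almost quadratic errors controlled by $H$, loops in $K_{p,q}$ reduce to one family of words. These are built from iterated commutators that eliminate one factor at a time, as in \cite{LT}, and they depend on $p$ integer parameters. One parameter can be halved and another doubled at quadratic cost. Once all but $q$ parameters are bounded, the word has quadratic area. So a word with all parameters equal to $N$ can be filled by first enlarging it to the scale $R$ given by $R^q=N^p$. This costs $R^2=N^{2p/q}$.

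For the lower bound we assign a \emph{charge} to every null-homotopic word. For $q=2$ this is the classical invariant given by a central extension \cite{BMS}. For $q>2$ the charge changes under conjugation, and a relator at distance $R$ can carry charge $R^{q-2}$. By cutting diagrams along short curves, as Papasoglu does in \cite{Pap}, we show that a word of length $N$ and area $A$ nevertheless has charge $O((A+N^2)^{q/2})$.

The same invariant shows that efficient fillings have to travel far. This is relevant to the push-down arguments of \cite{PartI,PartII}, which take an area-radius pair as input.

\begin{maintheorem}\label{main:radius}
Let $\alpha>2$ be rational and let $d$ be an integer. There is a finitely presented SPF with Dehn function $N^\alpha$ in which every area-radius pair $(f,\rho)$ with linear $\rho$ satisfies $f(N)\succcurlyeq N^d$.
\end{maintheorem}

Our examples leave the following open.

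\begin{question}
Is there an SPF with Dehn function $N^\alpha$ for an irrational $\alpha$? Are the exponents of kernels of maps from products of free groups onto free abelian groups dense in $[2,\infty)$?
\end{question}

\subsection*{Structure}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and defines the groups.
\item Section~\ref{sec:H} proves the almost quadratic bound for $H$.
\item Section~\ref{sec:K} proves the upper and lower bounds for $K_{p,q}$ and deduces the main theorems.
\end{itemize}

\subsection*{Guide for the reader}
The lower bound uses only Section~\ref{sec:prelim} and the words \eqref{eq:Z}. It can be read before Section~\ref{sec:H}.

\section{Preliminaries and notation}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$ and ${}^gh=ghg^{-1}$. Throughout, $p>q\ge2$ are fixed and
\[ r=p-q,\qquad\text{so that } 1\le r\le p-2. \]
The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on fixed data such as $p$, $\eps$ and the chosen presentations. Finite-dimensional vector spaces carry fixed norms.

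\subsection{Dehn functions and area-radius pairs}

Fix a finite presentation of a group $K$. The \emph{area} of a null-homotopic word $w$ is the least $A$ for which $w$ is freely equal to a product $\prod_{i=1}^A u_iR_i^{\pm1}u_i^{-1}$ with relators $R_i$. The Dehn function $\delta_K(N)$ is the largest area of such a word of length at most $N$. A pair $(f,\rho)$ is an \emph{area-radius pair} if every such word has an expression with $A\le f(N)$ and all $|u_i|\le\rho(N)$. We write $f\preccurlyeq g$ if $f(N)\le Cg(CN+C)+CN+C$ for some $C$, and $\asymp$ for the associated equivalence. Up to $\asymp$, the Dehn function is independent of the presentation and unchanged by passing to a subgroup of finite index.

\begin{lemma}\label{lem:schreier}
Let $K\le K'$ be finitely presented, with the generators of $K$ among those of $K'$, and let $\Omega$ be a finite set of cosets $Kg$. Suppose that a word $w$ in the generators of $K$ is freely equal to $\prod_{i=1}^Au_iR_i^{\pm1}u_i^{-1}$, where the $R_i$ are relators of $K'$ and $Ku_i\in\Omega$. Then $w$ has area $\lesssim A$ in $K$.
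\end{lemma}

\begin{proof}
The preimage of $K$ in the free group on the generators of $K'$ has a Schreier basis containing the generators of $K$. So it retracts onto the free group on these generators, compatibly with the maps to $K$. Within this preimage, each $u_iR_iu_i^{-1}$ is conjugate to one of finitely many elements. Apply the retraction.
\end{proof}

\subsection{The grid}

Let $\Xi=\{0,\dots,p\}^4$, with coordinate functions $X_1,\dots,X_4$. A \emph{line} or \emph{plane} in $\Xi$ is obtained by fixing three or two coordinates, respectively. We write $\one_Y$ for the indicator function of $Y\subseteq\Xi$, and $\QQ^Y\le\QQ^\Xi$ for the functions supported on $Y$. Functions are multiplied pointwise.

Let $V\le\ZZ^\Xi$ consist of the integer polynomials of degree at most one in each $X_i$. For a rational vector space $T$ put $V_T=V\otimes T$. Evaluating on $\{0,1\}^4$ shows that $V_\QQ\cap\ZZ^\Xi=V$.

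Let $W_j\le\QQ^\Xi$ be spanned by the functions that are supported on a line and are polynomial of degree at most $j$ on it. Then $V\cdot W_j\subseteq W_{j+1}$, and $W_j=\QQ^\Xi$ for $j\ge p$. If $U=\QQ^{\{0,\dots,p\}}$ and $P_j\le U$ is the space of polynomials of degree at most $j$, then
\begin{equation}\label{eq:E}
E_j:=\QQ^\Xi/W_j=(U/P_j)^{\otimes4}.
\end{equation}
We single out three lines:
\[ \lambda_a=\{(0,*,0,0)\},\qquad \lambda_c=\{(p,*,0,0)\},\qquad \lambda_0=\{(*,0,0,0)\}. \]
The points of $\lambda_0$ are $o_i=(i,0,0,0)$. It meets $\lambda_a$ in $o_0$ and $\lambda_c$ in $o_p$. Let $E_j^a$ and $E_j^c$ be the images of $\QQ^{\lambda_a}$ and $\QQ^{\lambda_c}$ in $E_j$.

\begin{lemma}\label{lem:grid}
\begin{enumerate}
\item Let $\lambda,\lambda'$ be disjoint, each a line or a point. Every element of $p!\,V$ is the sum of an element of $V$ vanishing on $\lambda$ and one vanishing on $\lambda'$.
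\item Let $\lambda\neq\lambda'$ be lines through $\xi$. Then $\one_\lambda-\one_{\lambda'}$ is a signed sum of the indicator functions of the lines in their plane that miss $\xi$. These lines are disjoint from the other two lines through $\xi$. Every element of $V_T$ vanishing at $\xi$ is the sum of an element vanishing on $\lambda$ and one vanishing on $\lambda'$.
\item A line or point that misses $\xi$ meets at most one line through $\xi$.
\item For $j\le p-2$ we have $E_j^a\cap E_j^c=0$. The space $E_{p-1}$ is one-dimensional, and every $\one_\xi$ has nonzero image in it.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), some $X_i$ takes distinct constant values on $\lambda$ and $\lambda'$; interpolate linearly in $X_i$. In (2), the rows and the columns of a plane have the same sum. If $\lambda$ has direction $X_i$ and $v(\xi)=0$, then the affine function of $X_i$ that agrees with $v$ on $\lambda$ vanishes on $\lambda'$. For (3), points other than $\xi$ on different lines through $\xi$ differ in two coordinates. Finally, $P_{p-1}$ contains no nonzero function supported on one point, and $P_{p-2}$ contains none supported on two points. So (4) follows from \eqref{eq:E}.
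\end{proof}

\subsection{The groups}

Let $\cA$ be a finite set of letters, called \emph{lamps}. Let $F$ be the free group on $\{t\}\cup\cA$, and let $\Lambda$ be the normal closure of $\cA$. For $g\in F^\Xi$ put $\|g\|=\max_\xi|g_\xi|$, and let the \emph{height} $h(g)\in\ZZ^\Xi$ list the exponent sums of $t$. For $v,\sigma\in\ZZ^\Xi$ and $x\in\cA$ we write $t^v=(t^{v(\xi)})_\xi$ and $x^\sigma=(x^{\sigma(\xi)})_\xi$. Our groups lie in
\[ G_\cA=\{g\in F^\Xi\mid h(g)\in V\}=\Lambda^\Xi\rtimes V. \]

For each lamp $x$ define a power series $S_x(g)\in\QQ^\Xi[[z]]$ by
\[ S_x(gg')=S_x(g)+e^{h(g)z}S_x(g'),\qquad S_x(x^\sigma)=\sigma,\qquad S_x(t^v)=S_x(y^\sigma)=0\quad(y\ne x). \]
Its coefficient of $z^j$ has norm $\lesssim\|g\|^{j+1}$. Put
\[ \cW=\prod_{j\ge0}W_jz^j,\qquad \cE=\QQ^\Xi[[z]]/\cW=\bigoplus_{j<p}E_jz^j. \]
The space $\cW$ is stable under multiplication by $\QQ[[z]]$ and by $e^{vz}$ for $v\in V_\QQ$. Hence the following conditions define subgroups.

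\begin{definition}
The group $K=K_{p,q}\le F(t,a)^\Xi$ is
\[ K=\bigl\{g\in G_{\{a\}}\ \big|\ S_a(g)\in \cW+\QQ^{\lambda_a\cup\lambda_c}[[z]]+z^r\QQ^\Xi[[z]]\bigr\}. \]
\end{definition}

\begin{definition}
For each $x\in\cA$ choose an integer $0\le r_x<p$ and a possibly empty union of lines $Y_x$. The associated \emph{grid group} is
\[ J=\{g\in G_\cA\mid S_x(g)\in M_x\text{ for all }x\},\qquad M_x=\prod_{j\ge0}(W_{j+r_x}+\QQ^{Y_x})z^j. \]
We name two grid groups with $\cA=\{a,b,c\}$:
\begin{itemize}
\item $H$ has $r_a=r_b=r_c=0$ and $Y_a=\lambda_a$, $Y_b=\Xi$, $Y_c=\lambda_c$;
\item $H'$ has $r_a=r_c=0$, $r_b=r$ and $Y_a=Y_b=Y_c=\emptyset$.
\end{itemize}
We write $J_\xi$ for the subgroup of $J$ with trivial $\xi$-coordinate.
\end{definition}

\subsection{Dilations}

Let $\phi_\ell$ be the endomorphism of $F$ that raises every generator to the power $\ell\ge1$, and put $F_0=\phi_{p!}(F)$. Let $D=\gamma_{p+1}(F)$ be the $(p+1)$-st term of the lower central series, and let $\pi\colon F\to F/D$ be the projection. Both $\phi_\ell$ and $\pi$ act coordinatewise on $F^\Xi$.

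\begin{lemma}\label{lem:basic}
Let $J$ be $K$ or a grid group.
\begin{enumerate}
\item $J$ contains $D^\Xi$, and $\phi_\ell(J)\le J$.
\item For $\xi\ne\eta$ there are homomorphisms $s,s'\colon F_0\to J$ with commuting images such that $s(u)_\xi=s'(u)_\eta=u$ and $s(u)_\eta=s'(u)_\xi=1$.
\item $J$ is finitely presented, and every $J_\xi$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The series of an element of $D^\Xi$ are divisible by $z^p$, and $S_x(\phi_\ell g)(z)=\ell S_x(g)(\ell z)$. This gives (1).

For (2), choose disjoint lines $\lambda\ni\xi$ and $\lambda'\ni\eta$. Write the constant $p!$ as $v+v'$ in $V$, with $v$ vanishing on $\lambda'$ and $v'$ on $\lambda$. Put $s(t^{p!})=t^v$ and $s(x^{p!})=x^{p!\one_\lambda}$, and define $s'$ using $v'$ and $\lambda'$.

The subgroup $DF_0$ has finite index in $F$, so $J$ projects to a subgroup of finite index in every pair of factors. Such a subgroup of a product of finitely presented groups is finitely presented \cite[Theorem A]{BHMS}. The quotient $J_\xi/D^{\Xi\setminus\{\xi\}}$ is a subgroup of a finitely generated nilpotent group. Moreover, $D$ is finitely normally generated in $DF_0$, and the projection of $J_\xi$ to each coordinate $\eta\ne\xi$ contains $DF_0$. So $J_\xi$ is finitely generated.
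\end{proof}

\begin{lemma}\label{lem:round}
The map $\phi_\ell$ is injective on $F/D$, and the following hold uniformly in $\ell$.
\begin{enumerate}
\item Let $J$ be $F$, a grid group, or some $H_\xi$. For $g\in J$ there is $g'\in J$ with $\|g^{-1}g'\|\lesssim\ell$ and $\pi(g')\in\pi\phi_\ell(J)$.
\item If $y\in D\phi_\ell(F)$ and $|y|\lesssim\ell$, then $y=d\,\phi_\ell(u)$ with $d\in D$, $|d|\lesssim\ell$ and $|u|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the real Mal'cev completion of $F/D$, the map $\phi_\ell$ is the Carnot dilation. It multiplies the Carnot--Carath\'eodory metric by $\ell$, and this metric is quasi-isometric to the word metric on $F/D$. This gives injectivity and (2). The group $\pi(J)$ is cocompact in its own completion, which $\phi_\ell$ preserves. So $\pi\phi_\ell(J)$ is $O(\ell)$-dense in that completion, for the ambient metric. A shortest lift of an element of $\pi(J)$ lies in $J$ by Lemma~\ref{lem:basic}(1), and (1) follows.
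\end{proof}

\section{Almost quadratic Dehn function}\label{sec:H}

This section proves the following result.

\begin{theorem}\label{thm:H}
For every $\beta>2$ we have $\delta_H(N)\preccurlyeq N^\beta$.
\end{theorem}

\subsection{Generators for grid groups}

It is convenient to allow fractional exponents. Given a finite-dimensional rational vector space $T$, replace $F$ by the free product of $t^T\cong T$ and the groups $x^\QQ\cong\QQ$ for $x\in\cA$. The normal closure $\Lambda_T$ of the lamps is the free product of the groups $t^hx^\QQ t^{-h}$ with $h\in T$. Put $G_T=\Lambda_T^\Xi\rtimes V_T$.

For a grid group $J$, its \emph{syllables} are the elements $t^v$ with $v\in V_T$ and the elements $x^\sigma$ with
\[ \sigma\in\Sigma_x:=W_{r_x}+\QQ^{Y_x}. \]
For $T=\QQ$ the conditions $S_x(g)\in M_x$ define a group $J_\QQ\le G_\QQ$ containing $J$.

\begin{lemma}\label{lem:generate}
The group $J_\QQ$ is generated by its syllables. Every element of $H_\QQ$ with trivial $\xi$-coordinate is a product of syllables with trivial $\xi$-coordinate.
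\end{lemma}

\begin{proof}
Let $\lambda$ be a line through $\eta$. Products of the elements $t^vx^{m\one_\lambda}t^{-v}$ are supported on $\lambda$ and have arbitrary $\eta$-coordinate in $\Lambda_\QQ$. Commutators of such products for two lines give all of $[\Lambda_\QQ,\Lambda_\QQ]$ in the single coordinate $\eta$. If $\eta\ne\xi$, we can use lines that miss $\xi$ and functions with $v(\xi)=0$. For both assertions we may therefore abelianise $\Lambda_\QQ^\Xi$ and treat one lamp $x$ at a time.

The series $S_x$ identifies this abelianisation with $R^\Xi$, where $R\le\QQ[[z]]$ is the span of the $e^{hz}$, $h\in\QQ$. The ring $R$ is the group algebra of $\QQ$, and the powers of its augmentation ideal are $I^k=R\cap z^k\QQ[[z]]$. Let $S\le R^\Xi\cap M_x$ be the $\QQ[V_\QQ]$-module generated by $\Sigma_x$.

Take a polynomial of degree $r_x$ on a line through $\eta$ that vanishes at $r_x$ points other than $\eta$. For each of the remaining $p-r_x$ points other than $\eta$, multiply by a factor $e^{vz}-1$, where $v$ vanishes at that point and $v(\eta)$ is arbitrary. This shows $I^{p-r_x}\one_\eta\subseteq S$. Applying $j$ factors $e^{vz}-1$ to $\Sigma_x$ and taking linear combinations, we also obtain every lowest-order term in $(W_{j+r_x}+\QQ^{Y_x})z^j$. Subtracting lowest-order terms successively gives $S=R^\Xi\cap M_x$. This proves the first assertion.

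Now let $J=H$, and fix lines $\lambda\ne\lambda'$ through $\xi$. Let $S'$ be the submodule generated by the indicator functions of the lines that miss $\xi$ and of the points of $Y_x\setminus\{\xi\}$. By Lemma~\ref{lem:grid}(1), $S'$ is obtained from syllables with trivial $\xi$-coordinate. By Lemma~\ref{lem:grid}(2), and because $Y_x$ is a union of lines, $S=S'+\QQ[V_\QQ]\one_\lambda$. The elements of $\QQ[V_\QQ]\one_\lambda$ with trivial $\xi$-coordinate form the submodule generated by the $(e^{vz}-1)\one_\lambda$ with $v(\xi)=0$. Here we may assume that $v$ vanishes on $\lambda'$, and then
\[ (e^{vz}-1)\one_\lambda=(e^{vz}-1)(\one_\lambda-\one_{\lambda'})\in S'.\qedhere \]
\end{proof}

\subsection{Presentations for grid groups}

In this subsection all $r_x$ are zero. Let $\widehat J_T$ be the abstract group generated by the syllables, subject to
\begin{equation}\label{eq:rels}
t^vt^{v'}=t^{v+v'},\qquad x^\sigma x^{\sigma'}=x^{\sigma+\sigma'},\qquad\text{syllables with disjoint supports commute.}
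\end{equation}
Then $\widehat J_T=\widehat\Lambda\rtimes V_T$, where $\widehat\Lambda$ is the normal closure of the lamp syllables. The abelianisation of $\widehat\Lambda$ is $\bigoplus_x\widehat S_x$. Here $\widehat S_x$ is the $\QQ[V_T]$-module generated by $\Sigma_x$, with relations $t^v\cdot\sigma=\sigma$ whenever $v$ vanishes on the support of $\sigma$.

We use Miller's theorem \cite{Mil}, in the formulation of \cite{BL}. For a group $\Phi$, let $\Phi\wedge\Phi$ be generated by symbols $f\wedge g$ with relations
\begin{equation}\label{eq:wedge}
ff'\wedge g=({}^ff'\wedge{}^fg)(f\wedge g),\qquad f\wedge gg'=(f\wedge g)({}^gf\wedge{}^gg'),\qquad f\wedge f=1.
\end{equation}
The theorem says that $f\wedge g\mapsto[f,g]$ maps $\Phi\wedge\Phi$ onto $[\Phi,\Phi]$ with kernel $H_2(\Phi;\ZZ)$.

\begin{proposition}\label{prop:commutator}
The map $\widehat J_T\to G_T$ is injective on $[\widehat\Lambda,\widehat\Lambda]$. Thus its kernel embeds in $\bigoplus_x\widehat S_x$.
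\end{proposition}

\begin{proof}
For $i=(x,v)\in\cA\times V_T$ write $\sigma_i=t^vx^\sigma t^{-v}$. Call $\sigma_i$ \emph{elementary} if $\sigma$ is a multiple of the indicator function of a line or of a point of $Y_x$. Elementary elements generate $\widehat\Lambda$. Two of them with disjoint supports commute, since by Lemma~\ref{lem:grid}(1) they can be written with the same conjugator $t^v$. (The same device is used for metabelian groups in \cite{CT}.)

\emph{Step 1: a pairing.} Fix $\xi$ and let $\lambda_1,\dots,\lambda_4$ be the lines through it. Let $\Phi$ be the free product of copies of $\QQ$ indexed by $\cA\times V_T$. Define $s_j\colon\Phi\to\widehat\Lambda$ by sending $m$ in the $i$-th free factor to $(m\one_{\lambda_j})_i$. By Lemma~\ref{lem:grid}(2), if $f$ lies in a free factor, then $s_k(f)^{-1}s_j(f)$ commutes with $s_l(\Phi)$ for $l\notin\{j,k\}$.

We claim that for $y\in s_l(\Phi)$ and $f\in\Phi$, the conjugate ${}^{s_j(f)}y$ does not depend on $j\ne l$. Let $\{j,k,l,n\}=\{1,2,3,4\}$ and write $f=f_1f'$ with $f_1$ in a free factor. By induction on the length,
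\[ {}^{s_j(f')}y={}^{s_k(f')}y={}^{s_n(f')}y. \]
The last expression commutes with $s_k(f_1)^{-1}s_j(f_1)$, which proves the claim.

Let $L_l$ be the subgroup generated by these conjugates. It is normalised by $s_j(\Phi)$ for $j\ne l$, and the action of $s_j(f)$ on $L_l$ does not depend on $j\ne l$. Changing one index at a time, we also see that
\[ \{f,g\}:=[s_k(f),s_l(g)] \]
does not depend on the pair $k\ne l$. In particular $\{g,f\}=\{f,g\}^{-1}$.

\emph{Step 2: the relations \eqref{eq:wedge}.} Let $j,k,l$ be distinct and $e\in\Phi$. Conjugating $\{f,g\}$ by $s_j(e)$ gives $[f^*,g^*]$, where $f^*={}^{s_j(e)}s_k(f)$ and $g^*={}^{s_j(e)}s_l(g)\in L_l$. The element $f^*$ acts on $L_l$ as $s_k({}^ef)$ does, and $g^*$ acts on $L_k$ as $s_l({}^eg)$ does. Hence
\begin{equation}\label{eq:action}
{}^{s_j(e)}\{f,g\}=[s_k({}^ef),g^*]=\{{}^ef,{}^eg\}.
\end{equation}
The first two relations in \eqref{eq:wedge} now follow from the usual commutator identities. We have $\{f,f\}=1$ when $f$ lies in a free factor. If $\{f,f\}=\{g,g\}=1$, then expanding $\{fg,fg\}$ gives a conjugate of $\{g,f\}\{f,g\}=1$. So the third relation holds too.

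The group $\Phi$ is locally free, so $H_2(\Phi)=0$. By Miller's theorem, $[f,g]\mapsto\{f,g\}$ defines a homomorphism $\iota$ from $[\Phi,\Phi]$ onto a subgroup $B_\xi\le\widehat\Lambda$.

\emph{Step 3: $B_\xi$ embeds.} The image of $B_\xi$ in $G_T$ is supported at $\xi$. Let $\Phi_0$ be the kernel of the surjection $\Phi\to\Lambda_T$ given by the $\xi$-coordinate of any $s_j$. This surjection identifies the free factors $(x,v)$ and $(x,v')$ when $v(\xi)=v'(\xi)$. By Lemma~\ref{lem:grid}(2) it suffices to make these identifications when $v-v'$ vanishes on some $\lambda_j$. So $\Phi_0$ is normally generated by elements each killed by some $s_j$, and $\iota$ kills $[\Phi_0,\Phi]$. Since $H_2(\Lambda_T)=0$, the five-term exact sequence gives $[\Phi_0,\Phi]=\Phi_0\cap[\Phi,\Phi]$. Hence $B_\xi$ embeds in $G_T$.

\emph{Step 4: conclusion.} An elementary element whose support misses $\xi$ centralises $B_\xi$, by Lemma~\ref{lem:grid}(3). One supported on a line through $\xi$ normalises $B_\xi$, by \eqref{eq:action}. If $\xi\in Y_x$, choose a line $\lambda\subseteq Y_x$ through $\xi$. Then
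\begin{equation}\label{eq:point}
\one_\xi=\one_\lambda-\sum_{\eta\in\lambda\setminus\{\xi\}}\one_\eta
\end{equation}
reduces the remaining case to these two. So every $B_\xi$ is normal. Their product embeds in $G_T$, because the images have disjoint supports.

Modulo this product, elementary elements on distinct lines commute. Each $\one_\lambda$ is a signed sum of indicator functions of other lines, so those on the same line commute as well. By \eqref{eq:point}, an elementary element at a point commutes with those on lines other than $\lambda$, and hence with those on all lines. A further use of \eqref{eq:point} shows that it commutes with those at the same point. Thus $[\widehat\Lambda,\widehat\Lambda]=\prod_\xi B_\xi$.
\end{proof}

The next identity lets us pass from one line to another in $\widehat S_x$.

\begin{lemma}\label{lem:transfer}
Let $\lambda=\{\xi,\eta_1,\dots,\eta_p\}$ and $\lambda'=\{\xi,\eta'_1,\dots,\eta'_p\}$ be distinct lines. Let $v_k,v'_k\in V_T$ satisfy $v_k(\eta_k)=v'_k(\eta'_k)=0$ and $v_k(\xi)=v'_k(\xi)$. Then in $\widehat S_x$ we have
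\[ \prod_{k=1}^p(t^{v_k}-1)\cdot\one_\lambda=\prod_{k=1}^p(t^{v'_k}-1)\cdot\one_{\lambda'}. \]
If $\lambda'\subseteq Y_x$, both sides equal $\prod_k(t^{v_k}-1)\cdot\one_\xi$.
\end{lemma}

\begin{proof}
Let $X_i$ and $X_j$ be the directions of the lines. Take the affine function of $X_i$ with values $1$ at $\xi$ and $0$ at $\eta_k$, and the affine function of $X_j$ with values $1$ at $\xi$ and $0$ at $\eta'_k$. Their product, multiplied by $v_k(\xi)$, agrees with $v_k$ on $\lambda$ and with $v'_k$ on $\lambda'$. So we may use it for both. Now every line of the plane that misses $\xi$ lies in the zero set of some $v_k$, and Lemma~\ref{lem:grid}(2) gives the identity. For the last assertion, write $\one_{\lambda'}=\one_\xi+\sum_k\one_{\eta_k'}$.
\end{proof}

\begin{proposition}\label{prop:presentation}
The map $\widehat H_\QQ\to H_\QQ$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generate} and Proposition~\ref{prop:commutator}, it remains to prove that each $\widehat S_x\to R^\Xi$ is injective. The module $\widehat S_b$ is the sum of the cyclic $R$-modules generated by the $\one_\xi$, so this is clear for $x=b$. Let $x\in\{a,c\}$, so that $Y=Y_x$ is a line.

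For $h\in\QQ\setminus\{0\}$, let $y_\xi(h)$ be the element in Lemma~\ref{lem:transfer} with all $v_k(\xi)=h$. It does not depend on the line through $\xi$. By Lemma~\ref{lem:grid}(2) it is therefore fixed by all $t^v$ with $v(\xi)=0$. So it generates a cyclic $R$-module, which embeds in $R^\Xi$ because $R$ is a domain. As $h$ varies these modules form a directed family, since $y_\xi(mh)$ is a multiple of $y_\xi(h)$ for integers $m$. Let $Z_\xi$ be their union. Then $Z=\sum_\xi Z_\xi$ maps isomorphically onto $(I^p)^\Xi$.

Let $I_V$ be the augmentation ideal of $\QQ[V_\QQ]$. We claim that $I_V^p$ annihilates $\widehat S_x/Z$. For $\xi\in Y$ we have $I_V^p\one_\xi\subseteq Z$ by Lemma~\ref{lem:transfer}. Let $I_\eta$ be the ideal generated by the $t^v-1$ with $v(\eta)=0$. For $\xi\in\lambda$, the ideal $\prod_{\eta\in\lambda\setminus\{\xi\}}I_\eta$ sends $\one_\lambda$ into $Z_\xi$. Since $I_\eta+I_{\eta'}=I_V$ for $\eta\ne\eta'$, induction on the number of points gives
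\[ \sum_{\xi\in\lambda}\ \prod_{\eta\in\lambda\setminus\{\xi\}}I_\eta=I_V^p. \]
This proves the claim.

Identify $\QQ[V_\QQ]/I_V^p$ with $\bigoplus_{j<p}\Sym^jV_\QQ$ by $t^v\mapsto\exp v$. Then $\widehat S_x/Z$ is spanned by the elements $f\cdot\sigma$, where $f\in\Sym^jV_\QQ$ with $j<p$, and $\sigma$ is the indicator function of a line or of a point of $Y$. For fixed $j$, such an element depends only on the function that $f$ defines on the support of $\sigma$. Its image in $(R/I^p)^\Xi$ is $f\sigma z^j$. So it suffices to show, for each $j<p$, that the kernel of the sum map
\[ \QQ^Y\oplus\bigoplus_{\lambda}P_j(\lambda)\longrightarrow\QQ^\Xi \]
consists of relations that hold in $\widehat S_x/Z$. Here $P_j(\lambda)$ denotes the copy of $P_j$ on $\lambda$.

By \eqref{eq:E} we have $\QQ^Y\cap W_j=P_j(Y)$. Thus the $\QQ^Y$-component of an element of the kernel can be moved into the summand $P_j(Y)$, using $\one_Y=\sum_{\eta\in Y}\one_\eta$. Grouping the lines by direction, we are left with the four subspaces of $U^{\otimes4}$ in which one factor $U$ is replaced by $P_j$. A basis of $U$ extending a basis of $P_j$ shows that all relations between these subspaces come from their pairwise intersections. Those are spanned by functions that are supported on a plane and lie in $P_j\otimes P_j$ on it. Such a function is the restriction of some $f\in\Sym^jV_\QQ$. The corresponding relation is $f$ times the equality between the sum of the rows and the sum of the columns, which holds in $\widehat S_x$.
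\end{proof}

We turn these identities into area estimates. A syllable is \emph{integral} if its exponent lies in $V$ or in $\Sigma_x\cap\ZZ^\Xi$. We include bases of these lattices among our generators, and read an integral syllable as a shortest word in the relevant basis.

\begin{lemma}\label{lem:specialise}
Let $w$ be a word in syllables that is trivial in $\widehat J_T$, where $T=\QQ^k$. For $n\in\ZZ^k$ and $m\in\ZZ$, let $w(n;m)$ be obtained by applying the linear form $n\colon T\to\QQ$ to the exponents of $t$ and multiplying the lamp exponents by $m$. There is $M\ge1$ with the following property. If $M$ divides $m$ and all $n_i$, then $w(n;m)$ has area $\lesssim\max(|m|,|n_i|)^2$ in any fixed finitely presented subgroup of $G_\cA$ containing the integral syllables.
\end{lemma}

\begin{proof}
Fix a derivation of $w=1$ from \eqref{eq:rels}, and let $M$ clear all its denominators. After substitution, each step is a relation of length $\lesssim\max(|m|,|n_i|)$ in one of finitely many finitely generated abelian subgroups. Rewriting syllables in the generators of that subgroup takes place in $V$ or in $\Sigma_x\cap\ZZ^\Xi$. All these operations have quadratic cost.
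\end{proof}

\subsection{Subdividing elements}

\begin{lemma}\label{lem:subdivide}
Let $J$ be $H$, $H'$ or some $H_\xi$, and let $\eps>0$. For $L,\ell\ge1$, every $g\in J$ with $\|g\|\le L\ell$ is a product of $\lesssim L^{1+\eps}$ elements of $J$ of norm $\lesssim\ell$. In particular, the word length satisfies $|g|_J\lesssim\|g\|^{1+\eps}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generate} there is a multiple $M$ of $p!$ such that $|\phi_\ell(x)|_J\lesssim\ell$ for all generators $x$ of $J$ and all $\ell$ divisible by $M$. It is enough to treat such $\ell$.

By Lemma~\ref{lem:round}(1), write $g=g^*k$ in $J$ with $\|k\|\lesssim\ell$ and $\pi(g^*)\in\pi\phi_\ell(J)$. Cut each coordinate $g^*_\eta$ into $\lesssim L$ pieces of length at most $\ell$, and move the cut points a distance $\lesssim\ell$ into $D\phi_\ell(F)$. Lemma~\ref{lem:round}(2) gives
\[ g^*_\eta=\prod_jd_j\,\phi_\ell(u_j),\qquad d_j\in D,\quad |d_j|\lesssim\ell,\quad|u_j|\lesssim1. \]
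Put $g'_\eta=\prod_ju_j$, using the empty product for trivial coordinates. Then $\|g'\|\lesssim L$ and $\pi\phi_\ell(g')=\pi(g^*)$, so $g'\in J$.

By Lemma~\ref{lem:basic}(2) there are $h_j\in J$ of norm $\lesssim\ell$ with $\eta$-coordinate $\phi_\ell(u_j)$. Regard $d_j$ as an element of $J$ supported at $\eta$. Then $(\prod_jd_jh_j)(\prod_jh_j)^{-1}$ is supported at $\eta$, where it equals $g^*_\eta\phi_\ell(g'_\eta)^{-1}$. Taking the product over $\eta$, we get
\begin{equation}\label{eq:approx}
g=g''\,\phi_\ell(g')\,k,
\end{equation}
where $g''$ is a product of $\lesssim L$ elements of $J$ of norm $\lesssim\ell$.

Let $f(n)=\max\{|g|_J:\|g\|\le n\}$. For $n\ge\ell$, \eqref{eq:approx} gives $f(n)\le C_\ell n+C\ell f(Cn/\ell)$, with $C$ independent of $\ell$. Fixing a large $\ell$ and inducting on $n$ yields $f(n)\lesssim n^{1+\eps}$. Now return to \eqref{eq:approx} with arbitrary $\ell$, and write $g'$ as a product of $\lesssim L^{1+\eps}$ generators.
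\end{proof}

\subsection{Adding free letters}

Let $B$ be a finite set of new letters. All constants in this subsection are independent of $B$. Put $F^+=F_0*F(B)$, and write $u\mapsto\bar u$ for the retraction onto $F_0$ that deletes the new letters. Let
\[ H^+=\{k\in(F^+)^\Xi\mid \bar k\in H\}. \]
We compute in the free product $H*F(B\times\Xi)$. It maps to $(F*F(B))^\Xi$, with the generator $b_\xi$ representing the letter $b\in B$ in coordinate $\xi$. The \emph{special relators} are the words $[b_\xi,b'_\eta]$ with $\xi\ne\eta$, and the words $[b_\xi,y]$ with $y$ in a fixed finite generating set of $H_\xi$. The \emph{relative area} of an element of the free product is its area with respect to the special relators. Thus relations of $H$ cost nothing.

For each $\xi$ fix a homomorphism $s_\xi\colon F_0\to H$ with $s_\xi(u)_\xi=u$, and extend it to $F^+$ by $b\mapsto b_\xi$. Each $k\in H^+$ is represented by the normal form
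\[ \nu(k)=\Bigl(\prod_\xi s_\xi\bigl(k_\xi\bar k_\xi^{-1}\bigr)\Bigr)\,\bar k. \]

\begin{lemma}\label{lem:relative}
If $k_1\cdots k_n=1$ in $H^+$ and all $\|k_i\|\lesssim1$, then $\nu(k_1)\cdots\nu(k_n)$ has relative area $\lesssim n^{2+\eps}$.
\end{lemma}

\begin{proof}
By repeatedly halving the product, it suffices to turn $\nu(k)\nu(k')$ into $\nu(kk')$ at relative cost $\lesssim n^{2+\eps}$ whenever $\|k\|,\|k'\|\le n$.

Let $u\in F^+$ satisfy $\bar u=1$ and $|u|\lesssim n$. Then $u=\prod_iu_ib_i^{\pm1}u_i^{-1}$, with $\lesssim n$ factors, $b_i\in B$, $u_i\in F_0$ and $|u_i|\lesssim n$. So $s_\xi(u)$ is a product of conjugates of letters $(b_i)_\xi^{\pm1}$ by the elements $s_\xi(u_i)$. We may replace $s_\xi(u_i)$ by any $h_i\in H$ of norm $\lesssim n$ with the same $\xi$-coordinate. Indeed, $h_i^{-1}s_\xi(u_i)$ has length $\lesssim n^{1+\eps}$ in $H_\xi$ by Lemma~\ref{lem:subdivide}. All these replacements together cost $\lesssim n^{2+\eps}$.

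This gives two moves of that cost. First, we can replace $\bar k\,s_\xi(u)\,\bar k^{-1}$ by $s_\xi(\bar k_\xi u\bar k_\xi^{-1})$. Second, we can commute $s_\xi(u)$ with $s_\eta(u')$, where $\xi\ne\eta$ and $u'$ is like $u$. To do so, replace $s_\xi$ and $s_\eta$ by the pair $s,s'$ of Lemma~\ref{lem:basic}(2), commute letter by letter at cost $\lesssim n^2$, and change back.

Put $u_\xi=k_\xi\bar k_\xi^{-1}$, and define $u'_\xi$ from $k'$ likewise. The corresponding element for $kk'$ is $u_\xi\cdot\bar k_\xi u'_\xi\bar k_\xi^{-1}$. Hence a bounded number of the two moves turns $\nu(k)\nu(k')$ into $\nu(kk')$.
\end{proof}

\subsection{Almost quadratic upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Choose $\eps>0$ with $\beta':=(1+\eps)(2+\eps)<\beta$. Let $L$ be a large constant, to be fixed at the end. Implied constants do not depend on $L$.

\emph{Normal forms.} By Lemma~\ref{lem:subdivide}, every $g\in H$ of sufficiently large norm, depending on $L$, is a product of $\lesssim L^{1+\eps}$ elements of norm at most $\|g\|/L$. Fix such a factorisation, and define a word $w_g$ recursively as the concatenation of the words of the factors. For the finitely many remaining $g$, which we take to include the generators, let $w_g$ be a shortest word. Put
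\[ A(n)=\max\bigl\{\Area(w_gw_{g'}w_{gg'}^{-1})\ \big|\ \|g\|,\|g'\|,\|gg'\|\le n\bigr\}. \]
We prove $A(n)\le\Theta n^\beta$ for a suitable constant $\Theta\ge1$. The theorem follows by the usual subdivision into triangles, as in \cite{CF,PartII}: repeated halving converts any word of length $m$ into its normal form at cost $\lesssim\sum_i2^i\Theta(m/2^i)^\beta\lesssim\Theta m^\beta$.

Let $n$ be large in terms of $L$, and assume the bound below $n$. Call a word \emph{small} if it is a concatenation of boundedly many pieces, each of which is either $w_g^{\pm1}$ with $\|g\|\lesssim n/L$ or a word of length $\lesssim n/L$. For large $L$ the inductive hypothesis and the halving argument show that
\begin{equation}\label{eq:small}
\text{small null-homotopic words have area}\ \lesssim\Theta(n/L)^\beta.
\end{equation}

Consider a triangle as in the definition of $A(n)$. It has vertices $g_0=1,g_1,\dots,g_m=1$, with $m\lesssim L^{1+\eps}$, such that consecutive vertices are joined by words $w_g^{\pm1}$ with $\|g\|\le n/L$. Choose $\ell\in[n/L,2n/L]$ divisible by a fixed integer $M$, specified below. By Lemma~\ref{lem:round}(1) choose $g'_i\in H$ at distance $\lesssim\ell$ from $g_i$ with $\pi(g'_i)\in\pi\phi_{p!\ell}(H)$, taking $g'_0=g'_m=1$. All coordinates of the $g'_i$ lie in $Y=D\phi_\ell(F_0)$.

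\emph{A model loop.} Let $B$ have one letter for each element of $D$ of length at most $C\ell$, for a suitable constant $C$. Let $\psi\colon F^+\to F$ agree with $\phi_\ell$ on $F_0$ and send each new letter to the element it names. By Lemma~\ref{lem:round}(2), for $y,y'\in Y$ at distance $\lesssim\ell$ we can choose $e(y,y')\in F^+$ of bounded length with $\psi(e(y,y'))=y^{-1}y'$. We take $e(y,y)=1$.

For each $u\in F$ whose length is divisible by $\ell$, choose $y(u)\in Y$ at distance $\lesssim\ell$ from $u$, with $y(1)=1$. Given $y\in Y$, let $u_0,\dots,u_j$ be all its prefixes of length divisible by $\ell$, in increasing order. Put
\[ f(y)=e(y(u_0),y(u_1))\cdots e(y(u_{j-1}),y(u_j))\;e(y(u_j),y). \]
Then $\psi f(y)=y$ and $f(1)=1$. Two elements at distance $\lesssim\ell$ share all but boundedly many of these prefixes, so their images under $f$ are a bounded distance apart.

Let $k_i=f(g'_i)$, coordinatewise. Since $\pi\phi_\ell(\bar k_i)=\pi(g'_i)\in\pi\phi_\ell(H)$, we have $k_i\in H^+$. Write each $\nu(k_{i-1}^{-1}k_i)$ as a word of bounded length, and let $w$ be their concatenation. By Lemma~\ref{lem:relative}, $w$ is freely equal to a product of $\lesssim L^{\beta'}$ conjugates of special relators and some conjugates of relators of $H$. Up to renaming the new letters, there are only finitely many possibilities for $w$ once $L$ is fixed. So the number of relators of $H$ can be bounded in terms of $L$ alone.

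\emph{Rescaling.} Express each generator $x$ of $H$ as a fixed word in syllables, using Lemma~\ref{lem:generate}. Multiplying all exponents by $\ell$ gives a word of length $\lesssim\ell$ for $\phi_\ell(x)$. Substitute this word for $x$, and substitute the normal form of $\psi(b)$, placed at $\xi$, for $b_\xi$.

By Proposition~\ref{prop:presentation} and Lemma~\ref{lem:specialise}, each relator of $H$ becomes a word of area $\lesssim\ell^2$, provided that $M$ is sufficiently divisible. Each special relator becomes a small null-homotopic word. The $i$-th factor of $w$ becomes a small word leading from $g'_{i-1}$ to $g'_i$. So the image of $w$ is joined to our triangle by $m$ small quadrilaterals. With \eqref{eq:small} we obtain
\[ A(n)\le CL^{\beta'-\beta}\,\Theta n^\beta+C_Ln^2. \]
Fix $L$ with $CL^{\beta'-\beta}\le1/2$. Then choose $\Theta\ge2C_L$ large enough to cover the finitely many initial values of $n$. This closes the induction.
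\end{proof}

\section{The Dehn function of \texorpdfstring{$K_{p,q}$}{K(p,q)}}\label{sec:K}

We now prove that $\delta_K(N)\asymp N^{2p/q}$. Both bounds depend on the same words. Put $v_i=X_1-i\in V$. For integers $n=(n_1,\dots,n_{p-1})$ and $m$ define
\begin{equation}\label{eq:Z}
\begin{aligned}
\com(f)&=[t^{n_{p-1}v_{p-1}},[\dots,[t^{n_1v_1},f]\dots]],\\
Z(n;m)&=\com(a^{m\one_{\lambda_0}})\,\com(a^{m\one_{o_0}})^{-1}\,\com(a^{m\one_{o_p}})^{-1}.
\end{aligned}
\end{equation}
The $i$-th bracket kills the coordinate $o_i$, so the first factor is supported on $\{o_0,o_p\}$. Thus $Z(n;m)$ is a null-homotopic word in $K$, of length $\lesssim\max(|m|,|n_i|)$.

\subsection{Upper bound}

\begin{lemma}\label{lem:double}
There is a multiple $M$ of $p!$ with the following property. Suppose that the $p$ parameters of $Z(n;m)$ are divisible by $M$. Then any two words obtained by doubling one parameter can be converted into each other at cost $\lesssim\max(|m|,|n_i|)^2$.
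\end{lemma}

\begin{proof}
Let $J$ be the grid group with one lamp $a$, $r_a=0$ and $Y_a=\lambda_a\cup\lambda_c$. Its integral syllables lie in $K$. Regard $n_1,\dots,n_{p-1}$ as a basis of $T=\QQ^{p-1}$. Then $Z(n;1)$ lies in the kernel of $\widehat J_T\to G_T$, and its class in $\widehat S_a$ is
\[ \zeta=\prod_{i=1}^{p-1}(t^{n_iv_i}-1)\cdot(\one_{\lambda_0}-\one_{o_0}-\one_{o_p}). \]
If $v\in V_T$ vanishes at $o_p$, then $(t^v-1)\zeta=0$, by Lemma~\ref{lem:transfer} for the lines $\lambda_0$ and $\lambda_a$. Using $\lambda_c$ instead, the same holds if $v$ vanishes at $o_0$. So $\zeta$ is fixed by $V_T$.

Since $t^{2v}-1=(t^v+1)(t^v-1)$, doubling any parameter gives a word of class $2\zeta$. By Proposition~\ref{prop:commutator} these words are all equal in $\widehat J_T$. Now apply Lemma~\ref{lem:specialise}.
\end{proof}

We call the $r$ parameters $m,n_1,\dots,n_{r-1}$ \emph{inner} and the $q$ parameters $n_r,\dots,n_{p-1}$ \emph{outer}.

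\begin{lemma}\label{lem:top}
If the inner parameters equal $M$, and the outer parameters are multiples of $M$ in $[1,R]$, then $\Area(Z(n;m))\lesssim R^2$.
\end{lemma}

\begin{proof}
Let $f\in K$ be the result of applying the first $r-1$ brackets to $a^{M\one_{\lambda_0}}$. Write $f=f_0\cdots f_p$, with $f_i$ supported at $o_i$. These are fixed elements, and $f_i=1$ for $0<i<r$. With $\com'$ denoting the remaining $q$ brackets, our word is
\[ \com'(f)\,\com'(f_0)^{-1}\,\com'(f_p)^{-1}. \]
Each $S_a(f_i)$ is divisible by $z^{r-1}$. So for every $g\in G_{\{a\}}$ the series of $[g,f_i]$ is divisible by $z^r$, and $[g,f_i]\in K$. Hence $K$ is normal in $K'=\langle K,f_0,\dots,f_p\rangle$. This group is finitely presented, for the same reason as $K$.

We fill the word in $K'$. Replace $f$ by $f_0\cdots f_p$. Then $\com'(f)$ becomes a product of boundedly many conjugates $t^vf_i^{\pm1}t^{-v}$, with $v\in MV$ of norm $\lesssim R$. Two of these with different indices $i$ commute at cost $\lesssim R^2$, because Lemma~\ref{lem:grid}(1) lets us make their conjugators equal. Sorting by index gives $\prod_i\com'(f_i)$. For $r\le i<p$, the word $\com'(f_i)$ contains a bracket with $t^{n_iv_i}$. This element commutes with $f_i$ and with $t^V$, so the word has area $\lesssim R^2$. The terms with $i=0$ and $i=p$ cancel against the other two factors.

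Every word in this process has boundedly many letters outside $t^V\le K$. Their prefixes therefore lie in a fixed finite set of cosets of $K$, and Lemma~\ref{lem:schreier} applies.
\end{proof}

For $s\ge0$, let $Z_s$ be a word \eqref{eq:Z} with parameters $M2^{e_1},\dots,M2^{e_p}$, where the integers $e_i\ge0$ have sum $s$ and differ by at most one. Its length is $\lesssim2^{s/p}$.

\begin{lemma}\label{lem:Zs}
We have $\Area(Z_s)\lesssim2^{2s/q}$.
\end{lemma}

\begin{proof}
While some inner parameter exceeds $M$, halve it and double a smallest outer parameter. The smallest outer parameter doubles at least once in every $q$ steps, and no parameter is more than twice as large. It never exceeds $M2^{s/q}$. So the costs given by Lemma~\ref{lem:double} are bounded by a geometric series with sum $\lesssim2^{2s/q}$. Finish with Lemma~\ref{lem:top}.
\end{proof}

\begin{proposition}\label{prop:upper}
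We have $\delta_K(N)\preccurlyeq N^{2p/q}$.
\end{proposition}

\begin{proof}
Let $u(t,a)=[t,[\dots,[t,a]\dots]]$, with $r$ brackets. Define $\theta\colon G_{\{a,b,c\}}\to G_{\{a\}}$ coordinatewise by fixing $t$ and $a$, and sending $c\mapsto a$ and $b\mapsto u(t,a)$. Then
\begin{equation}\label{eq:theta}
S_a(\theta g)=S_a(g)+S_c(g)+(e^z-1)^rS_b(g).
\end{equation}
So $\theta(H)\le K$, and we claim that the index is finite. The subgroup $\theta(H)$ contains $t^V$ and all elements whose series is divisible by $z^p$. Modulo $z^p$, every rational series has a multiple realised by an element of $\Lambda^\Xi$. Hence, by \eqref{eq:theta}, the series of the elements of height zero in $\theta(H)$ and in $K$ form lattices in the same vector space. This proves the claim.

It thus suffices to consider a word $w$ of length at most $N$ in the generators of $H$, representing an element $g\in\ker\theta$, and to bound the area of $\theta(w)$ in $K$. We call this area the \emph{cost} of $w$.

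Let $\sum_j\alpha_jz^j$ and $\sum_j\gamma_jz^j$ be the images of $S_a(g)$ and $S_c(g)$ in $\cE$. This pair defines a homomorphism from $H\cap\ker\theta$ to a lattice in $\cE^2$. We have $\alpha_j\in E_j^a$ and $\gamma_j\in E_j^c$. By \eqref{eq:theta}, the sum $\alpha_j+\gamma_j$ vanishes for $j<r$ and has norm $\lesssim N^{j-r+1}$ for $j\ge r$. So Lemma~\ref{lem:grid}(4) gives, for $j\le p-2$,
\begin{equation}\label{eq:sizes}
\alpha_j=\gamma_j=0\quad\text{if }j<r,\qquad\qquad|\alpha_j|,|\gamma_j|\lesssim N^{j-r+1}\quad\text{if }j\ge r.
\end{equation}
In the top degree we only know $|\alpha_{p-1}|\lesssim N^p$. We shall make all $\alpha_j$ and $\gamma_j$ vanish by appending words in $\ker\theta$ of total length $\lesssim N$.

\emph{Step 1: the top degree.} Replace $a$ by $c$ in the last factor of $Z_s$. This gives a word in $H\cap\ker\theta$, of cost $\lesssim2^{2s/q}$ by Lemma~\ref{lem:Zs}. Its only nonzero invariants are
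\[ \alpha_{p-1}=-\gamma_{p-1}=(p-1)!\,M^p\,2^s\,\one_{o_p}. \]
The space $E_{p-1}$ is one-dimensional. Using a binary expansion, we can therefore make $\alpha_{p-1}$ bounded by appending such words or their inverses, with distinct $s$ and $2^s\lesssim N^p$. Their total length is $\lesssim N$ and their total cost is $\lesssim N^{2p/q}$. The sum $\alpha_{p-1}+\gamma_{p-1}$ is unchanged, so \eqref{eq:sizes} now holds for $j=p-1$ too.

\emph{Step 2: the remaining invariants.} For $\xi\in\lambda_a$, let $y_\xi\in H\cap\ker\theta$ be the element $u(t,a)b^{-1}$ placed at $\xi$. Let $\tau=t^{\one_\Xi}$. The word
\[ [\tau^{n_1},[\dots,[\tau^{n_k},y_\xi^m]\dots]],\qquad n_i\in\{1,N\},\quad|m|\lesssim N, \]
has length $\lesssim N$. Its cost is also $\lesssim N$, since deleting the letters $y_\xi^{\pm1}$ leaves a freely trivial word. It has $S_c=0$ and
\[ S_a=m(e^z-1)^r\prod_{i=1}^k(e^{n_iz}-1)\,\one_\xi, \]
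whose coefficients satisfy \eqref{eq:sizes}. Every integer of size $\lesssim N^{k+1}$ is a sum of $k+1$ products $mn_1\cdots n_k$ of this kind. So for $k=0,\dots,q-1$ in turn, boundedly many such words make $\alpha_{r+k}$ bounded. We treat the $\gamma_j$ in the same way, using $c$ and $\lambda_c$. The invariants now lie in a finite set, and appending one of finitely many fixed words makes them zero.

\emph{Step 3: the almost quadratic part.} Let $w_1$ be the resulting word and $g_1$ its value. Then $S_a(g_1),S_c(g_1)\in\cW$, so \eqref{eq:theta} gives $z^rS_b(g_1)\in\cW$. This means that $g_1\in H'$. By Lemma~\ref{lem:subdivide}, $g_1$ is represented by a word $w_2$ of length $\lesssim N^{1+\eps}$ in the generators of $H'$. By Theorem~\ref{thm:H}, the word $w_1w_2^{-1}$ has area $\lesssim N^{(1+\eps)(2+\eps)}$ in $H$. Applying $\theta$ gives the same bound on its cost.

Finally, $\theta(H')$ lies in $\{g\in G_{\{a\}}\mid S_a(g)\in\cW\}$. This is a subgroup of $H$ on which $\theta$ is the identity. So $\theta(w_2)$ can be regarded as a null-homotopic word in $H$. We fill it there and apply $\theta$, with the same bound again.

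Altogether $w$ has cost $\lesssim N^{2p/q}+N^{(1+\eps)(2+\eps)}$. Since $p>q$, the first term dominates for small $\eps$.
\end{proof}

\subsection{Lower bound}

\subsubsection{The charge of a word}

Put $\cE^a=\bigoplus_jE_j^az^j$ and $\cE^c=\bigoplus_jE_j^cz^j$. Since $r\le p-2$, the sum $E_r^a+E_r^c$ is direct. Choose a complement $E'$ to it in $E_r$, and put
\[ \cE'=E'z^r\oplus\bigoplus_{j>r}E_jz^j. \]
These three subspaces of $\cE$ are invariant under the action of $V$ by multiplication with $e^{vz}$. The map $g\mapsto(S_a(g),h(g))$ induces a homomorphism
\[ K\to(\cE^a+\cE^c+\cE')\rtimes V. \]
Lift the image of each generator of $K$ to $(\cE^a\oplus\cE^c\oplus\cE')\rtimes V$. We include $t^{v_i}$, $a^{\one_{\lambda_0}}$, $a^{\one_{o_0}}$ and $a^{\one_{o_p}}$ among the generators. For these we choose the lifts with module components $0$, $0$, $(\one_{o_0},0,0)$ and $(0,\one_{o_p},0)$, respectively.

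Every word $w$ now has a lift, whose module component we denote by $(\alpha(w),\gamma(w),\beta(w))$. Subscripts denote coefficients of powers of $z$.

\begin{definition}
The \emph{charge} of a null-homotopic word $w$ is $\kappa(w)=\alpha_{p-1}(w)\in E_{p-1}\cong\QQ$.
\end{definition}

\begin{lemma}\label{lem:charge}
The charge is additive on null-homotopic words. If $w$ is null-homotopic and $u$ is any word, then
\[ |\kappa(uwu^{-1})-\kappa(w)|\lesssim|w|^2\bigl(|h(u)|+|w|\bigr)^{q-2}. \]
The word $w_N=Z(N,\dots,N;N)$, written in the generators above, has length $\lesssim N$ and satisfies $|\kappa(w_N)|\gtrsim N^p$.
\end{lemma}

\begin{proof}
Null-homotopic words have height zero, which gives additivity. They also satisfy $\alpha+\gamma+\beta=0$. For $j\le r$ the three terms lie in independent subspaces of $E_j$, so $\alpha_j(w)=0$. Since $\cE'$ begins in degree $r$, we have $|\beta_j(w)|\lesssim|w|^{j-r+1}$. By Lemma~\ref{lem:grid}(4), the same bound holds for $\alpha_j(w)$ when $r<j\le p-2$. As $\alpha(uwu^{-1})=e^{h(u)z}\alpha(w)$, we get
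\[ |\kappa(uwu^{-1})-\kappa(w)|\lesssim\sum_{j=r+1}^{p-2}|h(u)|^{p-1-j}\,|w|^{j-r+1}. \]
Each term has total degree $q$ and degree at least two in $|w|$, which proves the estimate.

In $w_N$ only the middle factor of \eqref{eq:Z} contributes to $\alpha$. It gives $\kappa(w_N)=\pm(p-1)!\,N^p\,\one_{o_0}$, and $\one_{o_0}\neq0$ in $E_{p-1}$.
\end{proof}

\subsubsection{Charge and area}

\begin{proposition}\label{prop:charge}
Every null-homotopic word $w$ satisfies
\[ |\kappa(w)|\lesssim\bigl(\Area(w)+|w|^2\bigr)^{q/2}. \]
\end{proposition}

\begin{proof}
Put $P(w)=\Area(w)+|w|^2$. We prove $|\kappa(w)|\le\Theta P(w)^{q/2}$ by induction on $P(w)$. The empty word has charge zero, so let $n=|w|\ge1$. Let $l$ be the length of a longest relator, and put $\mu=1/(8l^2)$.

Take a van Kampen diagram $\Delta$ for $w$ of minimal area. Let $\Delta_0=\partial\Delta$, and obtain $\Delta_{i+1}$ by adding all closed $2$-cells that meet $\Delta_i$. Let $A_i$ be the number of $2$-cells in $\Delta_i$. Let $R$ be the least integer $i\ge n$ with $A_{i+1}-A_i\le\mu i$, and put $s=A_R+n^2$. By minimality of $R$,
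\begin{equation}\label{eq:s}
s\ge n^2+\sum_{i=n}^{R-1}\mu i\ge\frac{\mu R^2}{4}.
\end{equation}

The complex $\Delta_R$ is connected, so the components of $\Delta\setminus\Delta_R$ are open discs. Their boundary circuits spell null-homotopic words $w^{(1)},\dots,w^{(k)}$, of total area at most $\Area(w)-A_R$. Each edge of such a circuit borders a $2$-cell of $\Delta_{R+1}$ inside that component. With \eqref{eq:s} this gives
\[ \sum_j|w^{(j)}|\le l\mu R,\qquad\sum_j|w^{(j)}|^2\le l^2\mu^2R^2\le\frac s2. \]
Therefore $\sum_jP(w^{(j)})\le P(w)-s/2$.

The word $w$ is freely equal to a product of conjugates of the $A_R$ relators in $\Delta_R$ and of the words $w^{(j)}$. The conjugators label paths from the base point to vertices of $\Delta_R$. Their heights depend only on the endpoints, so they have norm $\lesssim R$. By Lemma~\ref{lem:charge} and \eqref{eq:s},
\[ |\kappa(w)|\le\sum_j|\kappa(w^{(j)})|+C\Bigl(A_R+\sum_j|w^{(j)}|^2\Bigr)R^{q-2}\le\sum_j|\kappa(w^{(j)})|+C's^{q/2}. \]
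Take $\Theta=2^{q/2}C'$. The function $x^{q/2}$ is superadditive, so by induction
\[ |\kappa(w)|\le\Theta\bigl(P(w)-s/2\bigr)^{q/2}+\Theta(s/2)^{q/2}\le\Theta P(w)^{q/2}.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\delta_K(N)\succcurlyeq N^{2p/q}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:charge} and Proposition~\ref{prop:charge} give $\Area(w_N)+|w_N|^2\gtrsim N^{2p/q}$. Since $|w_N|\lesssim N$ and $p>q$, it follows that $\Area(w_N)\gtrsim N^{2p/q}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rational}]
For $\alpha=2$ take $F_2\times F_2$. Otherwise write $\alpha=2p/q$ with $p>q\ge2$. The group $K_{p,q}$ lies in a product of $(p+1)^4$ copies of $F_2$, and it is finitely presented by Lemma~\ref{lem:basic}. Its Dehn function is $N^\alpha$ by Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:kernels}]
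Take $p=q+1$, so that $r=1$. An element of $F(t,a)^\Xi$ then lies in $K_{p,q}$ exactly when its exponent sums of $t$ lie in $V_\QQ$ and its exponent sums of $a$ lie in $W_0+\QQ^{\lambda_a\cup\lambda_c}$. So $K_{p,q}$ is the kernel of a homomorphism onto a free abelian group. Its Dehn function is $N^{2(q+1)/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:radius}]
Write $\alpha=2p/q$ with $q\ge2$ and $p-q+2\ge d$. Suppose that $w_N$ is a product of $A$ conjugates of relators of $K_{p,q}$, with conjugators of length $\lesssim N$. Lemma~\ref{lem:charge} gives $N^p\lesssim AN^{q-2}$, so $A\gtrsim N^d$.
\end{proof}

\end{document}
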